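\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}

\newcommand{\up}{\upharpoonright}
\newcommand{\ra}{\rightarrow}
\newcommand{\mc}{\mathcal}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\mci}{\mathcal{I}}
\newcommand{\mcj}{\mathcal{J}}
\newcommand{\mck}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Towers and first countable S spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $2^\omega<2^{\omega_1}$ yields a first countable S space whose countable power is hereditarily separable and perfectly normal, and that every Suslin tree adds such a space. This answers a question of Tall on PFA$(S)[S]$ and gives a ZFC example of a separable perfectly normal space that is not paracompact. In contrast, relative to a supercompact cardinal, $\mathfrak{t}=\omega_1$ does not imply that there is a first countable S space.
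\end{abstract}

\maketitle

\section{Introduction}

Separability and the Lindel\"of property coincide for metric spaces. How far their hereditary versions can differ for regular spaces is one of the classical themes of set-theoretic topology. An \emph{S space} is a regular Hausdorff space that is hereditarily separable and not hereditarily Lindel\"of. It is a \emph{strong S space} if all its finite powers are hereditarily separable.

Todorcevic \cite{Todorcevic83}, \cite{Todorcevic89} proved that the Proper Forcing Axiom (PFA) rules out S spaces. The P-ideal dichotomy (PID) together with $\mathfrak{p}>\omega_1$ already suffices (see \cite{Todorcevic11}). We are concerned with first countable S spaces, for which the following results are the main landmarks.
\begin{itemize}
\item (\cite{JKR}) Under the Continuum Hypothesis, the topology of the real line can be refined to a first countable, locally compact, perfectly normal S space. This is the \emph{Kunen line}.
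\item (\cite[Chapter 2]{Todorcevic89}) A first countable locally compact S space exists if $\mathfrak{b}=\omega_1$.
\item (\cite{AT}; \cite{Kunen}) MA$_{\omega_1}$ is consistent with a first countable S space, although it excludes strong S spaces.
\item (\cite{ENS}) It is consistent with $2^\omega<2^{\omega_1}$ that no first countable S space is locally compact.
\end{itemize}

A natural candidate for a model of $\mathfrak{p}=\omega_1$ without first countable S spaces comes from the method of Larson and Todorcevic \cite{LT}. For a coherent Suslin tree $S$, PFA$(S)$ is the restriction of PFA to posets that keep $S$ Suslin. A \emph{model of {\rm PFA}$(S)[S]$} is the extension by $S$ of a model of PFA$(S)$, and similarly for MA$_{\omega_1}(S)[S]$. Models of PFA$(S)[S]$ satisfy PID and $\mathfrak{p}=\omega_1<\mathfrak{b}$ (see \cite{RT}). Tall \cite[Section 4]{Tall} singled out the following as a key unresolved question about them.
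\begin{itemize}
\item Does PFA$(S)[S]$ imply that there are no first countable S spaces?
\end{itemize}

The partial results point in both directions. Todorcevic \cite{TodorcevicS} showed that these models have no compact S spaces, and Yorioka \cite{Yorioka} showed that they have no S topology on $\omega_1$ with a base from the ground model. For the weaker axiom MA$_{\omega_1}(S)[S]$, Tall \cite{Tall} found a particular model with a first countable S space. Peng and Wu, and later Peng, found particular models with strong colorings (see \cite{Peng2}).

\subsection{Constructing first countable S spaces}

We answer Tall's question in the negative. No assumption on the ground model is needed.

\begin{thm}\label{thm suslin}
Every forcing that adds a subset of $\omega_1$ and adds no real forces the following statement.
\begin{enumerate}
\item[$(*)$] There is a zero-dimensional, Hausdorff, first countable, locally countable space $X$ of size $\omega_1$ such that $X^\omega$ is hereditarily separable and perfectly normal.
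\end{enumerate}
In particular, every Suslin tree forces $(*)$, and $(*)$ holds in all models of {\rm PFA}$(S)[S]$.
\end{thm}

An uncountable locally countable space is not Lindel\"of. So the space in $(*)$ is a first countable, perfectly normal, strong S space. The same construction can be run on cardinal arithmetic alone.

\begin{thm}\label{thm wch}
$2^\omega<2^{\omega_1}$ implies $(*)$.
\end{thm}

By the result of \cite{ENS} quoted above, local compactness cannot be added to the conclusion of Theorem \ref{thm wch}. Both theorems are obtained in three steps.
\begin{enumerate}[($\bigstar$1)]
\item Every strictly decreasing $\omega_1$-tower $T$ induces a first countable, locally countable space $X_T$.
\item If $T$ is \emph{evasive} (Definition \ref{defn evasive}), then $X_T^\omega$ is hereditarily separable and perfectly normal.
\item In a full binary tree of towers, each branch that is not evasive can be computed from a single real.
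\end{enumerate}

The idea behind these steps comes from Peng's proof that $\mathfrak{t}>\omega_1$ if every ccc poset has property K$_3$ \cite[Section 3]{Peng}. There, members of a tower are compared at just one place, whose index is the value $e(\alpha,\beta)$ of a function on pairs of ordinals. This test has two features. It is passed automatically when the index is large, because the tower decreases. And if it is passed too often, then one can read off a real that fills the tower. Our clopen sets are defined by a test of this kind. Lemma \ref{lem escape} and Lemma \ref{lem compute} are the counterparts of the two features.

The new ingredient is the choice of the index. We replace $e$ by a function $d$ that is defined by recursion along with the clopen sets. This makes the outcome of the test locally constant, which gives first countability.

We also use older ideas. As in \cite{JKR} and \cite[Chapter 2]{Todorcevic89}, the topology refines a separable metric one, and both hereditary separability and normality come from comparing the two closures. The tree in ($\bigstar$3) is the one used by Rothberger \cite{Rothberger} to derive $\mathfrak{t}=\omega_1$ from $2^\omega<2^{\omega_1}$.

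\subsection{A consequence in ZFC}

Rudin \cite{Rudin} constructed in ZFC a separable normal space that is not paracompact. Perfectly normal examples are known under additional hypotheses, e.g., the Kunen line. When $2^\omega=2^{\omega_1}$, one can use a large closed discrete subset as in \cite{Heath}. When $2^\omega<2^{\omega_1}$, Jones' lemma \cite{Jones} shows that a perfectly normal example has no uncountable discrete subspace, so it must contain an S space. Theorem \ref{thm wch} covers exactly this case.

\begin{thm}\label{thm zfc}
There is a separable perfectly normal space of size $\omega_1$ that is not paracompact.
\end{thm}

We know of no earlier ZFC example of a separable perfectly normal non-paracompact space of any size.

\subsection{An unfilled tower is not enough}

Forcing with a Suslin tree gives $\mathfrak{t}=\omega_1$ (see \cite{Farah}), as does $2^\omega<2^{\omega_1}$. Since our space is built from a tower, one may expect $\mathfrak{t}=\omega_1$ to be the real hypothesis. This is not so, even if we ask for much less than $(*)$.

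\begin{thm}\label{thm sharp}
Relative to a supercompact cardinal, it is consistent that $\mathfrak{t}=\omega_1$, {\rm PID} holds, and no S space is a subspace of a sequential space. In particular, there is no first countable S space in this model.
\end{thm}

\subsection{Contents and organization}

Section 2 fixes notation and states the results we quote. In Section 3, we define $X_T$ and prove ($\bigstar$1) and ($\bigstar$2). In Section 4, we prove ($\bigstar$3) and deduce Theorems \ref{thm suslin}, \ref{thm wch} and \ref{thm zfc}. Section 5 contains the proof of Theorem \ref{thm sharp} and does not depend on Sections 3--4. Section 6 lists some questions.

\section{Preliminary}

For an infinite $x\subseteq\omega$, $x(n)$ denotes the $n$th element of $x$. So $x(n)\geq n$. We write $x\subseteq^* y$ if $x\setminus y$ is finite.

All towers have length $\omega_1$. Thus a \emph{tower} is a sequence $T=\langle t_\alpha:\alpha<\omega_1\rangle$ of infinite subsets of $\omega$ with $t_\beta\subseteq^* t_\alpha$ for $\alpha<\beta$. It is \emph{strict} if every $t_\alpha\setminus t_{\alpha+1}$ is infinite. It is \emph{unfilled} if for every infinite $x\subseteq \omega$, the set $x\setminus t_\xi$ is infinite for some, and hence for all sufficiently large, $\xi<\omega_1$. So $\mathfrak{t}=\omega_1$ says that there is an unfilled tower.

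We fix a function $e:[\omega_1]^2\ra\omega$, written $e(\gamma,\beta)$ for $\gamma<\beta$, such that $e(\cdot,\beta)$ is one-to-one for each $\beta$. Coherence is not needed.

An \emph{ideal} on a set $D$ is a non-empty family of subsets of $D$ closed under subsets and finite unions. It is \emph{proper} if $D$ is not a member. For countable $D$, the ideal is \emph{Borel} if it is Borel as a subset of $2^D$. In a Suslin tree, we require every node to have uncountably many extensions.

Say that a space has \emph{property {\rm (C)}} if each of its open sets is a countable union of clopen sets.

\begin{lem}\label{lem power}
Let $X$ be a Hausdorff space.
\begin{enumerate}[(i)]
\item If $X$ has property {\rm (C)}, then $X$ is perfectly normal.
\item If all finite powers of $X$ have property {\rm (C)}, then so does $X^\omega$.
\item If all finite powers of $X$ are hereditarily separable, then so is $X^\omega$.
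\end{enumerate}
\end{lem}
\begin{proof}
(i) A union of clopen sets $C_k$, $k<\omega$, is the cozero set of $\sum_k 2^{-k}\chi_{C_k}$.

(ii) An open subset of $X^\omega$ has the form $\bigcup_n (U_n\times X^{\omega\setminus n})$ with $U_n$ open in $X^n$.

(iii) Given $Z\subseteq X^\omega$, choose countable $D_n\subseteq Z$ whose projection to $X^n$ is dense in that of $Z$. Then $\bigcup_n D_n$ is dense in $Z$.
\end{proof}

The rest of this section is used only in Section 5. A space is \emph{sequential} if every subset closed under limits of convergent sequences is closed.

Let $\mci$ be an ideal of countable subsets of a set $Y$ that contains all finite subsets. It is a \emph{P-ideal} if for all $a_k\in\mci$, $k<\omega$, there is $a\in\mci$ with $a_k\subseteq^* a$ for every $k$. PID asserts that each P-ideal satisfies one of the following.
\begin{enumerate}[(P1)]
\item For some uncountable $Y'\subseteq Y$, all countable subsets of $Y'$ are in $\mci$.
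\item $Y$ is a countable union of sets that have no infinite subset in $\mci$.
\end{enumerate}

\begin{thm}[\cite{Todorcevic00}]\label{thm pid}
{\rm PID} follows from the restriction of {\rm PFA} to proper posets that add no reals.
\end{thm}

We also quote the Properness Extension Lemma (see \cite[Section 2]{Abraham}).

\begin{lem}\label{lem pel}
Let $\langle\pp_\alpha:\alpha\leq\lambda\rangle$ be a countable support iteration of proper posets that belongs to a countable $M\prec H(\theta)$, where $\theta$ is large. Let $\mu<\nu\leq\lambda$ be in $M$. Suppose $q\in\pp_\mu$ is $(M,\pp_\mu)$-generic, $\dot p$ is a $\pp_\mu$-name, and
\[q\Vdash \dot p\in \pp_\nu\cap M\text{ and }\dot p\up\mu\in\dot G_\mu.\]
Then there is an $(M,\pp_\nu)$-generic $q'$ such that $q'\up\mu=q$ and $q'\Vdash\dot p\in\dot G_\nu$.
\end{lem}

\section{Constructing a space from a tower}

In this section, $T=\langle t_\alpha:\alpha<\omega_1\rangle$ is a strict tower and
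\[r_\alpha=t_\alpha\setminus t_{\alpha+1}.\]
These sets are infinite and have the following properties.
\begin{enumerate}[(r1)]
\item $r_\eta\subseteq^* t_{\gamma+1}$ for $\gamma<\eta$.
\item $r_\eta\cap t_{\eta+1}=\emptyset$.
\end{enumerate}
In particular, they are pairwise distinct.\medskip

\textbf{Notation.} For $\beta<\omega_1$, $b\in\omega_1^n$ and $m<\omega$, let
\[B(\beta,m)=\{\alpha<\omega_1: r_\alpha(j)=r_\beta(j)\text{ for all }j<m\},\qquad B(b,m)=\prod_{i<n}B(b(i),m).\]
The sets $B(b,m)$ are called \emph{boxes}. There are countably many boxes in $\omega_1^n$, and any two of them are disjoint or nested. They form a clopen base of a separable metrizable topology, the \emph{metric topology}. We write $\cl(Z)$ for the closure of $Z\subseteq\omega_1^n$ in this topology.

\subsection{The space $X_T$ is first countable}

\begin{defn}\label{defn space}
By recursion on $\beta<\omega_1$, define $d(\alpha,\beta)$ for $\alpha<\beta$, and then $A_\beta\subseteq\beta+1$, by
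\begin{align*}
d(\alpha,\beta)&=\min\{e(\gamma,\beta):\gamma<\beta\text{ and }\alpha\in A_\gamma\},\\
A_\beta&=\{\beta\}\cup\{\alpha<\beta: r_\alpha(d(\alpha,\beta))\notin t_{\beta+1}\}.
\end{align*}
$X_T$ is the set $\omega_1$ with the topology generated by all sets $B(\beta,m)$, $A_\beta$ and $\omega_1\setminus A_\beta$.
\end{defn}

The minimum exists because $\alpha\in A_\alpha$. The generating sets are clopen, the boxes separate points, and $A_\beta$ is a countable neighborhood of $\beta$. So $X_T$ is zero-dimensional, Hausdorff and locally countable.

For $\beta<\omega_1$ and $N<\omega$, let
\begin{align*}
W(\beta,N)&=(A_\beta\cap B(\beta,N))\setminus\bigcup\{A_\gamma:\gamma<\beta,\ e(\gamma,\beta)<N\}\\
&=\{\beta\}\cup\{\alpha\in A_\beta\cap B(\beta,N): \alpha<\beta,\ d(\alpha,\beta)\geq N\}.
\end{align*}
These sets are clopen neighborhoods of $\beta$, and they decrease as $N$ grows.

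\begin{lem}\label{lem first}
For every $\alpha<\omega_1$, $\{W(\alpha,N):N<\omega\}$ is a neighborhood base at $\alpha$.
\end{lem}
\begin{proof}
Fix $\alpha$. Since $W(\alpha,N)\subseteq B(\alpha,N)$, it is enough to prove the following by induction on $\beta$.
\begin{enumerate}
\item For all large $N$, $W(\alpha,N)$ is contained in $A_\beta$ or disjoint from $A_\beta$.
\end{enumerate}
For $\beta<\alpha$, take $N>e(\beta,\alpha)$. For $\beta=\alpha$, every $N$ works.

Suppose $\beta>\alpha$ and let $j=d(\alpha,\beta)$. Take $N>j$ so large that (1) holds for each of the finitely many $\gamma<\beta$ with $e(\gamma,\beta)\leq j$. Let $\xi\in W(\alpha,N)$. Then $\xi\leq\alpha<\beta$, and for each such $\gamma$, $\xi\in A_\gamma$ iff $\alpha\in A_\gamma$. Hence $d(\xi,\beta)=j$. Also $r_\xi(j)=r_\alpha(j)$, as $j<N$. So $\xi\in A_\beta$ iff $\alpha\in A_\beta$.
\end{proof}

\subsection{Neighborhoods are large}

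For $\ep\leq\omega_1$, let
\[\mcj_\ep=\Big\{\bigcup_{\gamma\in F}A_\gamma: F\in[\ep]^{<\omega}\Big\}\quad\text{and}\quad\mcj=\mcj_{\omega_1}.\]
Members of $\mcj_\ep$ are subsets of $\ep$ and are clopen in $X_T$. For $\ep<\omega_1$, $\mcj_\ep$ is countable.

A basic neighborhood of $\beta$ omits finitely many sets $A_\gamma$, some of which may have index above a given $\ep$. The next lemma shows that a single member of $\mcj_\ep$ accounts for all of them.

\begin{lem}\label{lem escape}
Suppose $\ep\leq\beta\leq\eta<\omega_1$ and $N<\omega$. Then there is $J\in\mcj_\ep$ such that for every $J'\in\mcj_\ep$, there is $m<\omega$ with
\[N\leq d(\alpha,\beta)<m\quad\text{for all }\alpha\in(J'\setminus J)\cap B(\eta,m).\]
\end{lem}
\begin{proof}
The displayed property persists when $J$ or $m$ is enlarged. We fix $\ep$ and $\eta$, and argue by induction on $\beta\in[\ep,\eta]$ for all $N$ at once. Let
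\[F=\{\gamma<\beta:e(\gamma,\beta)<N\}.\]
This set is finite. For $\gamma\in F\setminus\ep$, use (r1) to choose $N_\gamma$ such that
\begin{enumerate}
\item $r_\eta(j)\in t_{\gamma+1}$ for all $j\geq N_\gamma$.
\end{enumerate}
Let $J_\gamma\in\mcj_\ep$ be given by the induction hypothesis for $\gamma$ and $N_\gamma$. We show that
\[J=\bigcup_{\gamma\in F\cap\ep}A_\gamma\cup\bigcup_{\gamma\in F\setminus\ep}J_\gamma\]
is as required. Fix $J'=\bigcup_{\xi\in F'}A_\xi$ with $F'\in[\ep]^{<\omega}$. Choose $m$ so large that
\begin{enumerate}\setcounter{enumi}{1}
\item $e(\xi,\beta)<m$ for all $\xi\in F'$;
\item $N_\gamma\leq d(\alpha,\gamma)<m$ for all $\gamma\in F\setminus\ep$ and $\alpha\in(J'\setminus J)\cap B(\eta,m)$.
\end{enumerate}

Let $\alpha\in(J'\setminus J)\cap B(\eta,m)$. By (2), $d(\alpha,\beta)<m$. To get $d(\alpha,\beta)\geq N$, we have to show $\alpha\notin A_\gamma$ for every $\gamma\in F$.\medskip

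\textbf{Case 1.} $\gamma<\ep$. Then $A_\gamma\subseteq J$, so $\alpha\notin A_\gamma$.\medskip

\textbf{Case 2.} $\gamma\geq\ep$. Then $\alpha<\gamma$. Let $j=d(\alpha,\gamma)$. By (3), $N_\gamma\leq j<m$. So by (1),
\[r_\alpha(j)=r_\eta(j)\in t_{\gamma+1}.\]
Hence $\alpha\notin A_\gamma$.
\end{proof}

\begin{cor}\label{cor large}
Suppose $\ep\leq\beta<\omega_1$ and $N<\omega$. Then there is $J\in\mcj_\ep$ such that for every $J'\in\mcj_\ep$, there is $m<\omega$ with
\[(J'\setminus J)\cap B(\beta,m)\subseteq W(\beta,N).\]
\end{cor}
\begin{proof}
Apply Lemma \ref{lem escape} with $\eta=\beta$, and take $m\geq N$. Let $\alpha\in(J'\setminus J)\cap B(\beta,m)$ and $j=d(\alpha,\beta)$. Then $N\leq j<m$. By (r2), $r_\alpha(j)=r_\beta(j)\notin t_{\beta+1}$. So $\alpha\in A_\beta$, and therefore $\alpha\in W(\beta,N)$.
\end{proof}

\subsection{An evasive tower implies $(*)$}

Corollary \ref{cor large} is useful only when members of $\mcj$ have large metric closures. The following condition provides this.

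\begin{defn}\label{defn evasive}
A strict tower $T$ is \emph{evasive} if for every $\delta<\omega_1$ and every proper Borel ideal $\mci$ on $\delta$, there is $\gamma<\omega_1$ with $A_\gamma\cap\delta\notin\mci$.
\end{defn}

For the rest of this section, $T$ is evasive and $1\leq n<\omega$.

\begin{lem}\label{lem dense}
Suppose $Z\subseteq\omega_1^n$ and $\emptyset\neq P\subseteq\cl(Z)$. Then there are $J\in\mcj$ and a box $O$ such that $\emptyset\neq P\cap O\subseteq\cl(Z\cap J^n)$.
\end{lem}
\begin{proof}
All topological terms in this proof refer to the metric topology. Passing to a countable dense subset of $Z$, we may assume that $Z\subseteq\delta^n$ for some $\delta<\omega_1$. We treat one coordinate at a time.\medskip

\textbf{Claim.} Suppose $i<n$, $Z'\subseteq\delta^n$ and $\emptyset\neq P'\subseteq\cl(Z')$. Then there are $\gamma<\omega_1$ and a box $O$ such that
\[\emptyset\neq P'\cap O\subseteq\cl(\{z\in Z':z(i)\in A_\gamma\}).\]
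\begin{proof}[Proof of Claim.]
For $a\subseteq\delta$, let $Z'_a=\{z\in Z':z(i)\in a\}$. Define
\[\mci=\{a\subseteq\delta: P'\cap\cl(Z'_a)\text{ is nowhere dense in }P'\}.\]
This is an ideal on $\delta$. It is proper since $\emptyset\neq P'\subseteq\cl(Z'_\delta)$. Moreover, $a\in\mci$ iff
\begin{itemize}
\item every box that meets $P'$ contains a box $O'$ that meets $P'$ and satisfies $z(i)\notin a$ for all $z\in Z'\cap O'$.
\end{itemize}
All quantifiers here range over countable sets, so $\mci$ is Borel.

As $T$ is evasive, $a=A_\gamma\cap\delta\notin\mci$ for some $\gamma$. Then the relatively closed set $P'\cap\cl(Z'_a)$ has non-empty interior in $P'$.
\end{proof}

Let $Z_0=Z$ and $P_0=P$. For $i<n$, apply the claim to $i,Z_i,P_i$ to get $\gamma_i$ and $O_i$, and put
\[Z_{i+1}=\{z\in Z_i:z(i)\in A_{\gamma_i}\},\qquad P_{i+1}=P_i\cap O_i.\]
Then $J=\bigcup_{i<n}A_{\gamma_i}$ and the box $O=\bigcap_{i<n}O_i$ are as required.
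\end{proof}

\begin{lem}\label{lem cover}
For every $Z\subseteq\omega_1^n$ and all sufficiently large $\ep<\omega_1$,
\[\cl(Z)=\bigcup\{\cl(Z\cap J^n):J\in\mcj_\ep\}.\]
\end{lem}
\begin{proof}
Call a set \emph{small} if it is covered by countably many sets $\cl(Z\cap J^n)$ with $J\in\mcj$. We must show that $\cl(Z)$ is small.

Let $U$ be the union of all boxes $O$ such that $\cl(Z)\cap O$ is small. There are only countably many boxes, so $\cl(Z)\cap U$ is small. Suppose $P=\cl(Z)\setminus U$ is non-empty. By Lemma \ref{lem dense}, there is a box $O$ such that $P\cap O$ is non-empty and small. Then $\cl(Z)\cap O$ is small. So $O\subseteq U$, which is impossible as $O$ meets $P$.
\end{proof}

We can now compare the two topologies.

\begin{prop}\label{prop closure}
For every $Z\subseteq\omega_1^n$, there is $\ep<\omega_1$ such that each $b\in(\omega_1\setminus\ep)^n$ satisfies one of the following.
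\begin{enumerate}[(i)]
\item $b$ is in the closure of $Z\cap\ep^n$ in $X_T^n$.
\item For some $m<\omega$ and $J\in\mcj_\ep$, the set $B(b,m)\cap(\omega_1\setminus J)^n$ is disjoint from $Z$.
\end{enumerate}
\end{prop}
\begin{proof}
For $J\in\mcj$, let $Z_J=Z\cap(\omega_1\setminus J)^n$. Applying Lemma \ref{lem cover} to these sets and closing off in $\omega$ steps, we find $\ep<\omega_1$ such that
\begin{enumerate}
\item for every $J\in\mcj_\ep$, $\cl(Z_J)=\bigcup\{\cl(Z\cap(J'\setminus J)^n):J'\in\mcj_\ep\}$.
\end{enumerate}
Suppose $b\in(\omega_1\setminus\ep)^n$ fails (ii). This means that
\begin{enumerate}\setcounter{enumi}{1}
\item $b\in\cl(Z_J)$ for every $J\in\mcj_\ep$.
\end{enumerate}

Fix $N<\omega$. Apply Corollary \ref{cor large} to each $b(i)$, and let $J\in\mcj_\ep$ be the union of the $n$ sets obtained. By (1) and (2), there is $J'\in\mcj_\ep$ such that
\begin{enumerate}\setcounter{enumi}{2}
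\item $b\in\cl(Z\cap(J'\setminus J)^n)$.
\end{enumerate}
By the choice of $J$, there is $m$ such that
\[(J'\setminus J)^n\cap B(b,m)\subseteq\prod_{i<n}W(b(i),N).\]
The set on the left is contained in $\ep^n$, and it meets $Z$ by (3). Since $N$ is arbitrary, (i) follows from Lemma \ref{lem first}.
\end{proof}

Note that each set in (ii) is clopen in $X_T^n$ and contains $b$, because $J\subseteq\ep$. For a fixed $\ep$, there are only countably many sets of this form.

\begin{thm}\label{thm evasive}
If $T$ is an evasive tower, then $X_T$ witnesses $(*)$.
\end{thm}
\begin{proof}
Write $X=X_T$. By Lemma \ref{lem power} and Lemma \ref{lem first}, it remains to show that each $X^n$ is hereditarily separable and has property (C). We use induction on $n$. The one-point space $X^0$ has both properties. Let $n\geq1$.\medskip

\textbf{Claim 1.} $X^n$ is hereditarily separable.
\begin{proof}[Proof of Claim 1.]
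Fix $Z\subseteq X^n$ and let $\ep$ be given by Proposition \ref{prop closure}. A point of $Z\cap(\omega_1\setminus\ep)^n$ cannot satisfy (ii). So it lies in the closure of the countable set $Z\cap\ep^n$. The rest of $Z$ is the union of the countably many sets
\[\{z\in Z:z(i)=\alpha\},\qquad i<n,\ \alpha<\ep.\]
Each of them embeds into $X^{n-1}$ and hence is separable. So $Z$ is separable.
\end{proof}

\textbf{Claim 2.} $X^n$ has property (C).
\begin{proof}[Proof of Claim 2.]
Fix an open $U\subseteq X^n$ and let $\ep$ be given by Proposition \ref{prop closure} for $Z=X^n\setminus U$. A point of $U\cap(\omega_1\setminus\ep)^n$ cannot satisfy (i). So by (ii), $U\cap(\omega_1\setminus\ep)^n$ is covered by countably many clopen subsets of $U$.

It remains to cover $\{b\in U:b(i)=\alpha\}$ in the same way, for each $i<n$ and $\alpha<\ep$. By symmetry, assume $i=0$. For $N<\omega$, let $U_N$ be the largest open subset of $X^{n-1}$ with
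\[W(\alpha,N)\times U_N\subseteq U.\]
By Lemma \ref{lem first}, these products cover $\{b\in U:b(0)=\alpha\}$. By the induction hypothesis, $U_N$ is a countable union of clopen sets. Since $W(\alpha,N)$ is clopen, so is $W(\alpha,N)\times U_N$.
\end{proof}
The two claims complete the induction.
\end{proof}

\section{Finding evasive towers}

By recursion on the length of $\sigma$, fix infinite sets $s_\sigma\subseteq\omega$ for $\sigma\in2^{<\omega_1}$ such that
\begin{itemize}
\item $s_{\sigma^\frown0}$ and $s_{\sigma^\frown1}$ form a partition of $s_\sigma$;
\item $s_\tau\subseteq^* s_\sigma$ whenever $\tau$ extends $\sigma$.
\end{itemize}
At limit levels, we use that a countable $\subseteq^*$-decreasing sequence of infinite sets has an infinite pseudointersection. Each $g\in2^{\omega_1}$ then gives a strict tower
\[T_g=\langle s_{g\up\alpha}:\alpha<\omega_1\rangle.\]

Apply Definition \ref{defn space} to $T_g$. By induction on $\beta$, the objects $r_\alpha$, $A_\alpha$ and $d(\alpha,\beta)$ for $\alpha<\beta$ depend only on $\sigma=g\up\beta$. So for $\sigma\in2^\beta$ and $i<2$, we may define
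\[C^i_\sigma=\{\alpha<\beta:r_\alpha(d(\alpha,\beta))\notin s_{\sigma^\frown i}\}.\]
These are the two candidates for $A_\beta\cap\beta$, and they have the following properties.
\begin{enumerate}[(I)]
\item For the tower $T_g$, $A_\beta\cap\beta=C^{g(\beta)}_{g\up\beta}$.
\item $C^0_\sigma\cup C^1_\sigma=\beta$, since $s_{\sigma^\frown0}\cap s_{\sigma^\frown1}=\emptyset$.
\end{enumerate}

\begin{lem}\label{lem compute}
Suppose $T_g$ is not evasive. Then there are $\delta<\omega_1$ and a Borel ideal $\mci$ on $\delta$ such that for every $\beta\in[\delta,\omega_1)$,
\[g(\beta)=0\quad\text{iff}\quad C^0_{g\up\beta}\cap\delta\in\mci.\]
\end{lem}
\begin{proof}
Take $\delta$ and a proper Borel ideal $\mci$ on $\delta$ that contains every $A_\gamma\cap\delta$. Let $\beta\geq\delta$. By (I), $C^i_{g\up\beta}\cap\delta\in\mci$ for $i=g(\beta)$. By (II) and properness of $\mci$, this cannot hold for both values of $i$.
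\end{proof}

\begin{proof}[Proof of Theorem \ref{thm wch}.]
By Lemma \ref{lem compute}, if $T_g$ is not evasive, then $g$ is determined by a pair $(g\up\delta,\mci)$, where $\delta<\omega_1$ and $\mci$ is a Borel ideal on $\delta$. There are only $2^\omega$ such pairs. So if $2^\omega<2^{\omega_1}$, then some $T_g$ is evasive. Now apply Theorem \ref{thm evasive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm suslin}.]
Suppose $V[G]$ has the same reals as $V$ and a new subset of $\omega_1$. The two models then have the same $\omega_1$ and the same $2^{<\omega_1}$. Choose $e$ and $\langle s_\sigma:\sigma\in2^{<\omega_1}\rangle$ in $V$. Then the family of all $C^i_\sigma$ is also in $V$. Fix $g\in2^{\omega_1}$ in $V[G]\setminus V$.

Suppose that $T_g$ is not evasive in $V[G]$, and take $\delta$ and $\mci$ from Lemma \ref{lem compute}. Both $g\up\delta$ and a Borel code for $\mci$ belong to $V$. So $\mci\in V$. In $V$, define $h\in2^{\omega_1}$ by recursion: let $h\up\delta=g\up\delta$, and for $\beta\geq\delta$, let $h(\beta)=0$ iff $C^0_{h\up\beta}\cap\delta\in\mci$. By induction, $h=g$. This contradicts $g\notin V$.

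So $T_g$ is evasive, and $(*)$ holds in $V[G]$ by Theorem \ref{thm evasive}. Finally, a Suslin tree has size $\omega_1$, adds a cofinal branch to itself and adds no reals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm zfc}.]
Separable paracompact spaces are Lindel\"of. So we look for a separable perfectly normal space of size $\omega_1$ that is not Lindel\"of.\medskip

\textbf{Case 1.} $2^\omega<2^{\omega_1}$. Use the space $X$ from Theorem \ref{thm wch}.\medskip

\textbf{Case 2.} $2^\omega=2^{\omega_1}$.\medskip

The construction in this case is classical (cf.\ \cite{Heath}). Let $D$ be a set of size $\omega_1$ disjoint from $\omega$. By the case assumption, there is an independent family $\langle x_E:E\subseteq D\rangle$ of subsets of $\omega$. Give $X=\omega\cup D$ the topology generated by the sets
\[\{k\}\ \ (k<\omega),\qquad E\cup x_E\ \ (E\subseteq D)\]
and their complements. Then $X$ is Hausdorff, and $\omega$ is dense by independence. The set $D$ is closed and discrete, so $X$ is not Lindel\"of.

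Let $U$ be open and $E=U\cap D$. The set $C=U\cap(E\cup x_E)$ is open. It is also closed, since it is obtained from the clopen set $E\cup x_E$ by removing isolated points. And $U$ is the union of $C$ and countably many clopen singletons. So $X$ has property (C), and it is perfectly normal by Lemma \ref{lem power}.
\end{proof}

\section{Distinguishing unfilled towers and first countable S spaces}

In this section, we prove Theorem \ref{thm sharp}. Fix an unfilled tower $T=\langle t_\xi:\xi<\omega_1\rangle$. A poset \emph{preserves $T$} if it forces that $T$ is unfilled. We use the following analogue of PFA$(S)$.

\begin{defn}
{\rm PFA}$(T)$ says that $T$ is unfilled and that, for every proper poset $\pp$ preserving $T$, any $\omega_1$ many dense subsets of $\pp$ are met by a single filter.
\end{defn}

\subsection{{\rm PFA}$(T)$ is consistent}

The next lemma is a preservation theorem of a standard type (cf.\ \cite{Dow}). We include its proof.

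\begin{lem}\label{lem iteration}
Let $\langle\pp_\alpha,\dot{\mc{Q}}_\beta:\alpha\leq\lambda,\beta<\lambda\rangle$ be a countable support iteration in which each $\dot{\mc{Q}}_\beta$ is forced to be proper and to preserve $T$. Then $\pp_\lambda$ preserves $T$.
\end{lem}
\begin{proof}
We use induction on $\lambda$. The successor step is immediate, so let $\lambda$ be a limit. Fix $p\in\pp_\lambda$ and a name $\dot x$ for an infinite subset of $\omega$. Take a countable $M\prec H(\theta)$ that contains $T$, $p$, $\dot x$ and the iteration. Let $\delta=M\cap\omega_1$, and let $0=\lambda_0<\lambda_1<\cdots$ be a cofinal sequence in $M\cap\lambda$.

Put $\dot p_{-1}=\check p$. We construct $(M,\pp_{\lambda_n})$-generic conditions $q_n$ with $q_{n+1}\up\lambda_n=q_n$, and $\pp_{\lambda_n}$-names $\dot p_n$, such that $q_n$ forces the following.
\begin{enumerate}
\item $\dot p_n\in\pp_\lambda\cap M$, $\dot p_n\leq\dot p_{n-1}$ and $\dot p_n\up\lambda_n\in\dot G_{\lambda_n}$.
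\item For some $k\geq n$ with $k\notin t_\delta$, the condition $\dot p_n$ forces $k\in\dot x$.
\end{enumerate}

Let $q_0$ be trivial. Suppose that $q_n$ is generic and forces $\dot p_{n-1}\up\lambda_n\in\dot G_{\lambda_n}$. Work in an extension $V[G]$ by $\pp_{\lambda_n}$ with $q_n\in G$, and let
\[y=\{k:\text{some }p'\leq p_{n-1}\text{ with }p'\up\lambda_n\in G\text{ forces }k\in\dot x\}.\]
Then $y\in M[G]$, and $y$ is infinite by genericity. By the induction hypothesis and elementarity, $y\setminus t_\xi$ is infinite for some $\xi\in M[G]\cap\omega_1=\delta$. So $y\setminus t_\delta$ is infinite. Pick $k\geq n$ in this set, and a witness $p'$ for $k\in y$ in $M[G]\cap V=M$. Let $\dot p_n$ name such a witness. Then (1) and (2) hold. Lemma \ref{lem pel}, applied to $q_n$ and $\dot p_n\up\lambda_{n+1}$, gives $q_{n+1}$.

Let $q=\bigcup_n q_n$. It forces $\dot p_n\up\lambda_j\in\dot G_{\lambda_j}$ for all $j\geq n$, and it forces that the support of $\dot p_n$ is contained in $M\cap\lambda$. As in the proof of preservation of properness, $q$ therefore forces $p$ and all $\dot p_n$ into $\dot G_\lambda$. By (2), $q\Vdash\dot x\not\subseteq^* t_\delta$.
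\end{proof}

\begin{cor}\label{cor con}
Relative to a supercompact cardinal, it is consistent that {\rm PFA}$(T)$ holds for some tower $T$.
\end{cor}
\begin{proof}
Let $\kappa$ be supercompact. After a small forcing, we may assume the Continuum Hypothesis and fix an unfilled tower $T$. Perform the usual countable support iteration of length $\kappa$ for PFA (see \cite[Chapter 31]{Jech}), but use the poset offered by the Laver function only if it is proper and preserves $T$. By Lemma \ref{lem iteration}, $T$ remains unfilled. A poset that is proper and preserves $T$ has these properties in every sufficiently closed inner model containing it. So the usual lifting argument applies to every such poset in the final model.
\end{proof}

\subsection{Laver forcing with a safe ideal}

In this subsection, $\mck$ is a proper ideal on a countable infinite set $D$, and $\mck$ contains all finite subsets of $D$.

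\begin{defn}
$\mck$ is \emph{safe} if for every $Z\subseteq D$ with $Z\notin\mck$ and every $f:Z\ra\omega$ whose fibers are all in $\mck$, there is $\xi<\omega_1$ with $f^{-1}[\omega\setminus t_\xi]\notin\mck$.
\end{defn}

Since the fibers are in $\mck$, all larger $\xi$ then work too.

Let $\mathbb{L}(\mck)$ be the set of trees $p\subseteq D^{<\omega}$ with a stem $s$ such that
\[\{z\in D:u^\frown z\notin p\}\in\mck\quad\text{for all }u\in p\text{ with }u\supseteq s,\]
ordered by inclusion. Finitely many conditions with the same stem have a common extension. So $\mathbb{L}(\mck)$ is $\sigma$-centered and hence proper. The next proof is the rank argument of Brendle and Hru\v{s}\'ak \cite{BH}, which goes back to \cite{BD}, applied to a single tower.

\begin{lem}\label{lem laver}
If $\mck$ is safe, then $\mathbb{L}(\mck)$ preserves $T$.
\end{lem}
\begin{proof}
Let $\dot x$ name an infinite subset of $\omega$. Say that $s\in D^{<\omega}$ \emph{favors} a statement if every condition with stem $s$ has an extension forcing it. For $n<\omega$, define a rank as follows.
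\begin{itemize}
\item $\rk_n(s)=0$ if $s$ favors $\dot x(n)=k$ for some $k$.
\item Otherwise, $\rk_n(s)$ is the least $\rho$ such that $\{z:\rk_n(s^\frown z)<\rho\}\notin\mck$.
\end{itemize}
Every $s$ has a rank. Indeed, if $u$ has no rank, then the set of $z$ such that $u^\frown z$ has a rank is in $\mck$. So an unranked $s$ is the stem of a condition in which all nodes extending $s$ are unranked. But the stem of an extension that decides $\dot x(n)$ has rank $0$.

Let $x_s=\{k:s\text{ favors }k\in\dot x\}$. When $\rk_n(s)=1$, let
\[Z_{s,n}=\{z:\rk_n(s^\frown z)=0\}\notin\mck,\]
and choose $f_{s,n}:Z_{s,n}\ra\omega$ such that $s^\frown z$ favors $\dot x(n)=f_{s,n}(z)$. All fibers of $f_{s,n}$ are in $\mck$. For if the fiber of $k$ were not, then every condition with stem $s$ would contain $s^\frown z$ for some $z$ in this fiber, and $s$ would favor $\dot x(n)=k$.

Since $T$ is unfilled and $\mck$ is safe, there is $\xi<\omega_1$ such that
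\begin{enumerate}
\item $x_s\setminus t_\xi$ is infinite whenever $x_s$ is infinite;
\item $f_{s,n}^{-1}[\omega\setminus t_\xi]\notin\mck$ whenever $\rk_n(s)=1$.
\end{enumerate}
Fix $l<\omega$ and a condition $p$ with stem $s$. It suffices to extend $p$ so as to force some $k\geq l$ with $k\notin t_\xi$ into $\dot x$.\medskip

\textbf{Case 1.} $x_s$ is infinite. Use (1).\medskip

\textbf{Case 2.} $x_s$ is finite.\medskip

Take $n\geq l$ with $x_s\subseteq n$. Since $\dot x(n)\geq n$ is forced, $\rk_n(s)>0$. Among the nodes $u\supseteq s$ of $p$, choose one for which $\rk_n(u)$ is positive and least possible.

We claim that $\rk_n(u)=1$. Otherwise $\{z:\rk_n(u^\frown z)=0\}\in\mck$, while $\{z:\rk_n(u^\frown z)<\rk_n(u)\}\notin\mck$. Then some $u^\frown z\in p$ has a smaller positive rank, a contradiction.

By (2), there is $z\in Z_{u,n}$ such that $u^\frown z\in p$ and $k=f_{u,n}(z)\notin t_\xi$. Some extension of $p$ forces $\dot x(n)=k$, and $k\geq n\geq l$.
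\end{proof}

\begin{cor}\label{cor pfat}
Assume {\rm PFA}$(T)$.
\begin{enumerate}[(i)]
\item {\rm PID} holds and $\mathfrak{t}=\omega_1<\mathfrak{b}$.
\item If $\mck$ is safe and $\mc{U}\subseteq\mck$ has size at most $\omega_1$, then some infinite subset of $D$ has finite intersection with every member of $\mc{U}$.
\end{enumerate}
\end{cor}
\begin{proof}
Posets that add no reals preserve $T$. So PID holds by Theorem \ref{thm pid}. And $T$ witnesses $\mathfrak{t}=\omega_1$.

Suppose $\mck$ is safe and $H$ is a set of at most $\omega_1$ functions from $\omega$ to $\mck$. For $h\in H$, every condition of $\mathbb{L}(\mck)$ can be pruned so that its nodes $u$ satisfy $u(j)\notin h(j)$ at all places $j$ beyond the stem. By Lemma \ref{lem laver}, some filter contains such a condition for every $h\in H$, as well as conditions with arbitrarily long stems. The union of the stems is a sequence $v\in D^\omega$ such that
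\begin{enumerate}
\item for every $h\in H$, $v(j)\notin h(j)$ for all but finitely many $j$.
\end{enumerate}

For (ii), let $H$ consist of the constant functions with values in $\mc{U}\cup[D]^{<\omega}$, and take the range of $v$. The ideal of finite subsets of $\omega$ is safe, because $T$ is unfilled. For this ideal, (1) gives $\mathfrak{b}>\omega_1$.
\end{proof}

\subsection{{\rm PFA}$(T)$ implies that there are no first countable S spaces}

The following lemma is the only place where convergent sequences are used.

\begin{lem}\label{lem safe}
Let $Y$ be an uncountable, hereditarily separable, Hausdorff subspace of a sequential space $E$. Let $D$ be a countable dense subset of $Y$. Then
\[\mck=\{Z\subseteq D:\overline{Z}\cap Y\text{ is countable}\}\]
is a safe ideal on $D$, where closures are taken in $E$.
\end{lem}
\begin{proof}
Clearly $\mck$ is a proper ideal that contains the finite sets. Fix $Z\subseteq D$ with $Z\notin\mck$, and $f:Z\ra\omega$ with all fibers in $\mck$. Let
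\[F_k=\overline{f^{-1}\{k\}},\qquad F=\bigcup_{k<\omega}F_k,\qquad G_\xi=\overline{f^{-1}[\omega\setminus t_\xi]},\qquad G=F\cup\bigcup_{\xi<\omega_1}G_\xi.\]
For $\xi\leq\zeta$, we have $\omega\setminus t_\xi\subseteq^*\omega\setminus t_\zeta$, and so $G_\xi\subseteq G_\zeta\cup F$. Hence
\begin{enumerate}
\item every countable subset of $G\setminus F$ is contained in a single $G_\zeta$.
\end{enumerate}

\textbf{Claim.} $G$ is closed in $E$.
\begin{proof}[Proof of Claim.]
Suppose $x_j\in G$ for $j<\omega$ and $x_j\ra x$. As $E$ is sequential, we only need to show $x\in G$. If infinitely many terms are outside $F$, this follows from (1). So we may assume that $x_j\in F_{k_j}$ for every $j$.

If some value $k$ occurs infinitely often among the $k_j$, then $x\in F_k$. Otherwise $\{k_j:j<\omega\}$ is infinite. Since $T$ is unfilled, there is $\xi$ such that $k_j\notin t_\xi$ for infinitely many $j$. For these $j$, $x_j\in F_{k_j}\subseteq G_\xi$. So $x\in G_\xi$.
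\end{proof}

Since $Z\subseteq F$, the claim gives $\overline{Z}\subseteq G$. The set $F\cap Y$ is countable. So
\[Y'=(\overline{Z}\cap Y)\setminus F\]
is an uncountable subset of $G\setminus F$. By (1), a countable dense subset of $Y'$ lies in some $G_\zeta$. Then $Y'\subseteq G_\zeta$, and so $f^{-1}[\omega\setminus t_\zeta]\notin\mck$.
\end{proof}

The last step follows Todorcevic's argument from PID and $\mathfrak{p}>\omega_1$ (see \cite{Todorcevic11}). Lemma \ref{lem safe} and Corollary \ref{cor pfat} take over the role of $\mathfrak{p}>\omega_1$.

\begin{proof}[Proof of Theorem \ref{thm sharp}.]
By Corollary \ref{cor con}, we may assume PFA$(T)$. By Corollary \ref{cor pfat}, PID holds and $\mathfrak{t}=\omega_1<\mathfrak{b}$.

Suppose that some S space is a subspace of a sequential space $E$. Not being hereditarily Lindel\"of, it has a locally countable subspace $Y_0$ of size $\omega_1$. By regularity, each $y\in Y_0$ has an open neighborhood $U_y$ in $Y_0$ whose closure in $Y_0$ is countable. Let
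\[\mci=\{a\in[Y_0]^{\leq\omega}:a\cap U_y\text{ is finite for all }y\in Y_0\}.\]

We check that $\mci$ is a P-ideal. Let $a_k\in\mci$ for $k<\omega$. By $\mathfrak{b}>\omega_1$, there are finite $c_k\subseteq a_k$ such that for each $y\in Y_0$, $a_k\cap U_y\subseteq c_k$ for all but finitely many $k$. Then $\bigcup_k(a_k\setminus c_k)\in\mci$.

A set as in (P1) would have finite intersection with each of the countable sets $U_y$. So it would be an uncountable discrete subspace, which is impossible. Thus (P2) holds, and there is an uncountable $Y\subseteq Y_0$ with no infinite subset in $\mci$.

Let $D$ be a countable dense subset of $Y$, and let $\mck$ be the safe ideal from Lemma \ref{lem safe}. Then $U_y\cap D\in\mck$ for all $y\in Y_0$. By Corollary \ref{cor pfat} (ii), some infinite subset of $D$ is in $\mci$. This contradicts the choice of $Y$.
\end{proof}

\section{Closing remarks}

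The two cases in the proof of Theorem \ref{thm zfc} give quite different spaces, and only the first is first countable. A separable normal non-metrizable Moore space would also be a first countable example, and one exists if there is an uncountable Q-set.

\begin{question}
Is there, in {\rm ZFC}, a separable, first countable, perfectly normal space that is not paracompact?
\end{question}

A model for a negative answer must satisfy $2^\omega=2^{\omega_1}$ and have no uncountable Q-set. By Theorem \ref{thm suslin}, it cannot be obtained by forcing with a Suslin tree.

Tall \cite{Tall} pointed out that a positive answer to his question would exclude first countable, hereditarily normal, separable Dowker spaces from models of PFA$(S)[S]$. Our space is perfectly normal, so it is not a Dowker space, and this matter is left undecided.

\begin{question}
Does $2^\omega<2^{\omega_1}$, or {\rm PFA}$(S)[S]$, imply that there is a first countable hereditarily separable Dowker space?
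\end{question}

Finally, Theorem \ref{thm sharp} shows that the first countability in $(*)$ cannot be derived from $\mathfrak{t}=\omega_1$. Its proof says nothing about normality.

\begin{question}
Does $\mathfrak{t}=\omega_1$ imply that there is a perfectly normal S space?
\end{question}

\begin{thebibliography}{99}

\bibitem{Abraham} U. Abraham, Proper forcing, in: Handbook of Set Theory, Springer, 2010, 333--394.

\bibitem{AT} U. Abraham and S. Todorcevic, Martin's axiom and first-countable S- and L-spaces, in: Handbook of Set-Theoretic Topology, North-Holland, 1984, 327--346.

\bibitem{BD} J. E. Baumgartner and P. Dordal, Adjoining dominating functions, J. Symbolic Logic 50 (1985), 94--101.

\bibitem{BH} J. Brendle and M. Hru\v{s}\'ak, Countable Fr\'echet Boolean groups: an independence result, J. Symbolic Logic 74 (2009), 1061--1068.

\bibitem{Dow} A. Dow, Two classes of Fr\'echet-Urysohn spaces, Proc. Amer. Math. Soc. 108 (1990), 241--247.

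\bibitem{ENS} T. Eisworth, P. Nyikos and S. Shelah, Gently killing S-spaces, Israel J. Math. 136 (2003), 189--220.

\bibitem{Farah} I. Farah, OCA and towers in $\mathcal{P}(\mathbb{N})/\mathrm{fin}$, Comment. Math. Univ. Carolin. 37 (1996), 861--866.

\bibitem{Heath} R. W. Heath, Separability and $\aleph_1$-compactness, Colloq. Math. 12 (1964), 11--14.

\bibitem{Jech} T. Jech, Set Theory, third millennium edition, Springer, 2003.

\bibitem{Jones} F. B. Jones, Concerning normal and completely normal spaces, Bull. Amer. Math. Soc. 43 (1937), 671--677.

\bibitem{JKR} I. Juh\'asz, K. Kunen and M. E. Rudin, Two more hereditarily separable non-Lindel\"of spaces, Canad. J. Math. 28 (1976), 998--1005.

\bibitem{Kunen} K. Kunen, Strong S and L spaces under MA, in: Set-Theoretic Topology, Academic Press, 1977, 265--268.

\bibitem{LT} P. Larson and S. Todorcevic, Kat\v{e}tov's problem, Trans. Amer. Math. Soc. 354 (2002), 1783--1791.

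\bibitem{Peng} Y. Peng, Fragments of Martin's axiom, arXiv:2510.21496.

\bibitem{Peng2} Y. Peng, A ccc indestructible construction with CH, arXiv:2512.24821.

\bibitem{RT} D. Raghavan and S. Todorcevic, Combinatorial dichotomies and cardinal invariants, arXiv:1305.5783.

\bibitem{Rothberger} F. Rothberger, On some problems of Hausdorff and of Sierpi\'nski, Fund. Math. 35 (1948), 29--46.

\bibitem{Rudin} M. E. Rudin, A separable normal nonparacompact space, Proc. Amer. Math. Soc. 7 (1956), 940--941.

\bibitem{Tall} F. D. Tall, PFA$(S)[S]$ and the Arhangel'ski\u{\i}-Tall problem, arXiv:1104.2795.

\bibitem{Todorcevic83} S. Todorcevic, Forcing positive partition relations, Trans. Amer. Math. Soc. 280 (1983), 703--720.

\bibitem{Todorcevic89} S. Todorcevic, Partition Problems in Topology, Contemp. Math. 84, Amer. Math. Soc., 1989.

\bibitem{Todorcevic00} S. Todorcevic, A dichotomy for P-ideals of countable sets, Fund. Math. 166 (2000), 251--267.

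\bibitem{Todorcevic11} S. Todorcevic, Combinatorial dichotomies in set theory, Bull. Symbolic Logic 17 (2011), 1--72.

\bibitem{TodorcevicS} S. Todorcevic, Forcing with a coherent Souslin tree, preprint.

\bibitem{Yorioka} T. Yorioka, A note on a forcing related to the S-space problem in the extension with a coherent Suslin tree, Math. Log. Q. 61 (2015), 169--178.

\end{thebibliography}

\end{document}
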